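\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{A strict and stable form of Tomaszewski's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomaszewski conjectured, and Keller and Klein proved, that if $\sum a_i^2=1$, then at least half of the sums $\pm a_1\pm\dots\pm a_n$ lie in $[-1,1]$. We show that at least half lie in the open interval $(-1,1)$, apart from an explicit list of exceptions. We also determine, up to a constant factor, by how much the proportion in $[-1,1]$ exceeds one half, and hence find all cases of equality. The proof uses neither the theorem of Keller and Klein nor a computer search.
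\end{abstract}

\maketitle

\section{Introduction}

Let $\ba=(a_1,\dots,a_n)$ be a unit vector, and let $X=\sum_{i=1}^n\epsilon_ia_i$, where the $\epsilon_i$ are independent uniform random signs. Without loss of generality $a_1\ge\dots\ge a_n>0$. Tomaszewski (see \cite{guy}) asked in 1986 whether $\PP(|X|\le1)\ge\frac12$ always holds. The vector $(\frac1{\sqrt2},\frac1{\sqrt2})$ rules out any larger constant.

Holzman and Kleitman \cite{HK} showed that $\PP(|X|<1)\ge\frac38$ for $n\ge2$. For the closed interval, the bound was raised to $0.406$ by Boppana and Holzman \cite{BH}, to $0.4276$ by Boppana, Hendriks and van Zuijlen \cite{BHZ}, and to $0.46$ by Dvo\v{r}\'ak, van Hintum and Tiba \cite{DHT}. Keller and Klein \cite{KK} then proved the conjecture, by a long and partly computer-assisted case analysis. Their theorem also gives $\PP(|X|<1)+\frac12\PP(|X|=1)\ge\frac12$.

The term $\PP(|X|=1)$ cannot always be dropped. Call $\ba$ \emph{exceptional} if it is one of
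\[
(1),\qquad \Big(\underbrace{\tfrac13,\dots,\tfrac13}_{9}\Big),\qquad
\Big(\tfrac{m-1}{m},\underbrace{\tfrac1m,\dots,\tfrac1m}_{2m-1}\Big)\quad(m=2,3,\dots).
\]
For these vectors $\PP(|X|<1)$ equals $0$, $\frac{63}{128}$ and $\frac12-2^{1-2m}$ respectively. The non-trivial ones are noted in \cite{DHT} as obstacles to a proof of the conjecture. Our main theorem says that there are no further obstacles of this kind, and it adds a non-negative term to the bound $\frac12$. Write $Y=\sum_{i=2}^n\epsilon_ia_i$.

\begin{Th}\label{main}
Let $a_1\ge\dots\ge a_n>0$ satisfy $\sum a_i^2=1$. If $\ba$ is not exceptional, then
\[
\PP(|X|<1)\ge\frac12+\frac1{200}\,\PP(a_1+|Y|<1).
\]
\end{Th}

For the closed interval there are no exceptions, and the extra term has the right order of magnitude.

\begin{Cor}\label{closed}
For all $a_1\ge\dots\ge a_n>0$ with $\sum a_i^2=1$,
\[
\frac1{200}\,\PP(a_1+|Y|\le1)\ \le\ \PP(|X|\le1)-\frac12\ \le\ \frac12\,\PP(a_1+|Y|\le1).
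\]
In particular, $\PP(|X|\le1)=\frac12$ if and only if $a_1+|\pm a_2\pm\dots\pm a_n|>1$ for every choice of signs.
\end{Cor}

Keller and Klein \cite[Section 2.3]{KK} observed that this last condition gives equality, and remarked that they knew of no other equality cases.

The proof has three cases, according to the sizes of $a_1$ and $a_1+a_2$. When both are small, we use a trigonometric polynomial of degree six. This succeeds unless $\ba$ is close in direction to one of eleven integer vectors, and there a counting argument takes over. The other two cases rest on an inequality comparing the mass of an interval with the tail beyond it.

Several ingredients have earlier sources. The division into big and small terms is that of \cite{DHT}. Eliminating $\epsilon_1$, splitting at $a_1+a_2=1$ and using characteristic functions for small coefficients all appear in \cite{KK}. Comparisons of intervals with tails were proved by injections in \cite{KKloc,KK}; ours comes instead from the zero-bias identity of Stein's method \cite{GR}. The trigonometric polynomial is a minorant of Beurling--Selberg type (see \cite{Va}). The averaging over three triples in Lemma \ref{near} adapts the partition argument familiar from the Manickam--Mikl\'os--Singhi problem \cite{MS}.

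\section{Set up}

From now on $n\ge2$. Put
\[
P=\PP(|Y|<1-a_1),\qquad Q=\PP(|Y|\ge1+a_1).
\]
Since $Y$ is symmetric,
\begin{equation}\label{PQ}
\PP(|X|<1)=\PP(-1-a_1<Y<1-a_1)=\tfrac12+\tfrac12(P-Q).
\end{equation}
So Theorem \ref{main} states that $Q\le0.99P$ for non-exceptional $\ba$. This is proved in Propositions \ref{easy}, \ref{first} and \ref{second}, which together cover all such $\ba$.

\begin{proof}[Proof of Corollary \ref{closed} from Theorem \ref{main}]
The case $n=1$ is trivial. Otherwise let $\bar P=\PP(|Y|\le1-a_1)$ and $\bar Q=\PP(|Y|>1+a_1)$. As in \eqref{PQ}, $\PP(|X|\le1)=\frac12+\frac12(\bar P-\bar Q)$, so we only need $\bar Q\le0.99\bar P$. For non-exceptional $\ba$ this follows from $\bar Q\le Q$ and $P\le\bar P$. The infinite family has $\bar Q=0$, and $(\frac13,\dots,\frac13)$ has $\bar Q=\frac{18}{256}$ and $\bar P=\frac{182}{256}$.
\end{proof}

In two of the cases we rescale. Let $b_i=a_{i+1}/(1-a_1)$ and $V=\sum_{i=1}^{n-1}\epsilon_ib_i$. Then
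\begin{equation}\label{scale}
r:=\sum_i b_i^2=\frac{1+a_1}{1-a_1}\ge2b_1+1,\qquad P=\PP(|V|<1),\qquad Q=\PP(|V|\ge r).
\end{equation}

We quote three results, due respectively to Bentkus and Dzindzalieta \cite{BD}, Szarek \cite{Sz}, and Holzman and Kleitman \cite{HK}. Let $\beta(x)=6.36\,\PP(N(0,1)\ge x)$, so that
\[
\beta(2)\le0.145,\quad\beta(2.1)\le0.114,\quad\beta(2.5)\le0.04,\quad\beta(3)\le0.0086.
\]

\begin{lem}\label{known}
Let $W=\sum\epsilon_ic_i$ have variance $v\le\sigma^2$, where $\sigma>0$.
\begin{enumerate}
\item[(a)] $\PP(|W|\ge x\sigma)\le\beta(x)$ for all $x>0$.
\item[(b)] $\EE|W|\ge\sqrt{v/2}$.
\item[(c)] If at least two $c_i$ are non-zero, then $\PP(|W|<\sigma)\ge\frac38$.
\end{enumerate}
\end{lem}

The next lemma is the comparison between intervals and tails.

\begin{lem}\label{window}
Let $W=\sum\epsilon_ic_i$ have variance $v>0$, with $0<c_i<1$ for all $i$. Write
\[
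p(x)=\PP(|W-x|<1),\qquad M(z)=\tfrac1v\,\EE[W\one_{W\ge z}].
\]
Then the following hold for $x\ge0$.
\begin{enumerate}
\item[(a)] $p(x)\ge\frac1{2v}\,\EE\big[W\min(2,\,2W,\,W-x+1)_+\big]\ge M(x+1)$.
\item[(b)] If $z\ge x+1$ and $0\le\theta\le\min(1,\frac{x+1}v)$, then $p(x)\ge\big(1+\frac\theta2(z-x-1)\big)M(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
With $z,\theta$ as in (b), let $h=\one_{(x-1,x+1)}+\theta\one_{[x+1,z)}$ and $g(u)=\int_{-\infty}^uh$. The mean of $h$ over an interval $[u,u']$ of length less than $2$ is at most $h(u)+h(u')$. This is clear if an endpoint lies in $(x-1,x+1)$. Otherwise $[u,u']$ misses $(x-1,x+1)$, so $h$ is non-increasing on it. Writing $W_i=W-\epsilon_ic_i$, we obtain
\begin{align*}
\EE[Wg(W)]&=\sum_ic_i^2\,\EE\,\frac{g(W_i+c_i)-g(W_i-c_i)}{2c_i}\\
&\le\sum_ic_i^2\,\EE[h(W_i+c_i)+h(W_i-c_i)]=2v\,\EE h(W).
\end{align*}
By the symmetry of $W$, this reads
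\[
\EE\Big[W\one_{W>0}\int_{-W}^Wh\Big]\le2v\,p(x)+2v\theta\,\PP(x+1\le W<z).
\]
Taking $\theta=0$ gives (a). For (b), the quantity inside the expectation is at least $2(x+1)\ge2v\theta$ when $x+1\le W<z$, and it equals $(2+\theta(z-x-1))W$ when $W\ge z$.
\end{proof}

\section{Easy case - $a_1+a_2<1$ and $a_1\ge0.6$}

Here it is enough to estimate $P$ and $Q$ separately.

\begin{Prop}\label{easy}
If $a_1+a_2<1$ and $a_1\ge0.6$, then $Q\le0.99P$.
\end{Prop}

\begin{proof}
All $b_i$ are less than $1$, and $r\ge4$. Lemma \ref{window}(a) for $V$ with $x=0$, followed by Lemma \ref{known}(b), gives
\[
2rP\ge\EE\min(|V|,V^2)\ge\EE|V|-\tfrac14P\ge\sqrt{r/2}-\tfrac14P.
\]
Since $2r+\frac14\le\frac{33}{16}r$, we get $P\ge0.34/\sqrt r$. The function $x\beta(x)$ decreases for $x\ge1$, so Lemma \ref{known}(a) gives $Q\le\beta(\sqrt r)\le2\beta(2)/\sqrt r\le0.29/\sqrt r$.
\end{proof}

\section{First main case - $a_1+a_2<1$ and $a_1\le0.6$}

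In this range the probability stays a fixed distance above $\frac12$.

\begin{Prop}\label{first}
If $a_1+a_2<1$, $a_1\le0.6$ and $\ba$ is not exceptional, then $\PP(|X|<1)\ge0.503$ and $Q\le0.99P$.
\end{Prop}

These hypotheses stand for the whole section. We first deal with the vectors $\ba$ for which $X$ is nearly supported on a coarse lattice. For the remaining ones we estimate six values of the characteristic function of $X$.

Write $(1^q)$ for the vector in $\mathbb R^n$ consisting of $q$ ones followed by zeros, and $(2,1^{q-4})$ for a two followed by $q-4$ ones and then zeros. Both have squared length $q$.

\begin{lem}\label{near}
Take a column of the table below. Let $\bw\in\mathbb R^n$ be $(1^q)$; if $q\in\{9,11,13\}$, we also allow $\bw=(2,1^{q-4})$. If $\ba\cdot\bw\ge qc$, then $\PP(|X|<1)\ge0.503$.
\[
\begin{array}{c|cccccccc}
q&4&5&6&7&8&9&11&13\\ \hline
c&0.44&0.432&0.38&0.366&0.35&0.321&0.29&0.27\\
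\ell&0&1&0&1&2&1&1&1\\
x&2.1&2.1&2.5&2.5&2.1&2.5&2.5&3\\
\mu&0.625&0.625&0.546&0.546&0.71&0.6&0.558&0.523
\end{array}
\]
\end{lem}

\begin{proof}
Each column satisfies $x^2(1-qc^2)\le(1-\ell c)^2$ and $\mu-\beta(x)\ge0.503$. Let $S=\sum\epsilon_iw_i$ and $R=X-cS$. Then $R$ is a signed sum of variance $1-2c\,\ba\cdot\bw+qc^2\le1-qc^2$, so $\PP(|R|\ge1-\ell c)\le\beta(x)$.

When $|R|<1-\ell c$, the condition $|S|\le\ell$ implies $|X|<1$, and $S=\ell+2$ implies $X>-1$. Treating $S=-\ell-2$ symmetrically, we find
\[
\PP(|X|<1)\ge L-\beta(x),\qquad\text{where } L=\PP(|S|\le\ell)+2\,\PP(S=\ell+2,\ X<1).
\]
It remains to show that $L\ge\mu$. For $q=5,7,8$ the first term suffices, as it equals $\frac{20}{32},\frac{70}{128},\frac{182}{256}$.

Let $q\in\{4,6\}$. Given $S=2$, choose uniformly two indices $i,i'\le q$ carrying a plus sign, and condition on them. The other signs among the first $q$ are then uniform subject to having sum zero. So $X=a_i+a_{i'}+Z$ with $Z$ symmetric. As $a_i+a_{i'}<1$, we have $X<1$ with conditional probability at least $\frac12$. Hence $L\ge\frac{10}{16}$ and $L\ge\frac{35}{64}$ respectively.

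Let $\bw=(2,1^{q-4})$. Given $S=3$ and $\epsilon_1=1$, choose uniformly one index $i$ with $w_i=\epsilon_i=1$, and condition on it. Now $X=a_1+a_i+Z$ with $Z$ symmetric, and again $X<1$ with conditional probability at least $\frac12$. For $q=9,11,13$ this gives $L\ge\frac{15+5}{32},\ \frac{112+35}{256},\ \frac{210+63}{512}$.

Finally let $\bw=(1^q)$ with $q\in\{9,11,13\}$. Given $S=3$, choose uniformly three disjoint triples in $\{1,\dots,q\}$, two carrying only plus signs and one carrying only minus signs. Condition on the set of three triples, but not on which one is negative. The sum $t$ of the nine coefficients is less than $3$, by the Cauchy--Schwarz inequality and because $\ba$ is not exceptional. Conditionally $X=y_I+Z$, where $y_1\le y_2\le y_3$ have sum $t$, the index $I$ is uniform, and $Z$ is symmetric and independent of $I$. For every $s\ge0$,
\[
y_1-s<1\qquad\text{and}\qquad(y_1+s)+2(y_2-s)\le t<3,
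\]
so at least two of the six numbers $y_i\pm s$ are less than $1$. Thus $X<1$ with conditional probability at least $\frac13$. For $q=9,11,13$ this gives $L\ge\frac{252+56}{512},\ \frac{924+220}{2048},\ \frac{3432+858}{8192}$.
\end{proof}

Define $\phi_j=\EE\cos(j\pi X/2)=\prod_i\cos(j\pi a_i/2)$.

\begin{lem}\label{low}
$\phi_1\ge\frac14$ and $\phi_2\ge-0.014$.
\end{lem}

\begin{proof}
The function $\kappa(x)=-x^{-2}\log\cos(\pi x/2)$ has a power series with non-negative coefficients, so it is increasing and convex on $(0,1)$. Since $\kappa(0.5)=\log4$, the first claim says that $\sum a_i^2\kappa(a_i)\le\kappa(0.5)$. If $a_1\le0.5$, this is clear, and also $\phi_2\ge0$.

Otherwise $a_1=0.5+0.1s$ with $0<s\le1$, and $a_i<0.5-0.1s$ for $i\ge2$. To three decimals, $\kappa$ takes the values $1.325$, $1.386$, $1.476$ at $0.4$, $0.5$, $0.6$. By convexity, $\kappa(a_1)\le\kappa(0.5)+0.1s$ and $\kappa(a_i)\le\kappa(0.5)-0.06s$ for $i\ge2$. The first claim follows because $a_1^2\le0.36$ and $0.36\cdot0.1<0.64\cdot0.06$. For the second we use
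\begin{equation}\label{cos}
0\le\cos t\le e^{-t^2/2}\qquad(|t|\le\pi/2),
\end{equation}
which yields $\phi_2\ge\cos(0.6\pi)\,e^{-0.32\pi^2}>-0.014$.
\end{proof}

\begin{lem}\label{high}
Suppose that $\ba\cdot\bw<qc$ for every $\bw$ in Lemma \ref{near}. Then
\[
\phi_3\le0.012,\qquad\phi_4\le0.02,\qquad\phi_5\ge-0.116,\qquad\phi_6\ge-0.047.
\]
\end{lem}

\begin{proof}
Fix $j\in\{3,4,5,6\}$. Let $w_i$ be the integer nearest to $ja_i/2$, with ties rounded down, and let $q=\sum w_i^2$. Since $q$ and $\sum w_i$ have the same parity, \eqref{cos} gives
\begin{equation}\label{peak}
0\le(-1)^q\phi_j\le e^{-\pi^2j^2D/8},\qquad D=\Big\|\ba-\frac2j\bw\Big\|^2=1-\frac4j\,\ba\cdot\bw+\frac{4q}{j^2}.
\end{equation}
We may therefore assume that $q$ is even if $j\in\{3,4\}$ and odd if $j\in\{5,6\}$.

As $a_1\le0.6$ and $a_2<0.5$, either $\bw=(1^q)$, or $j=6$ and $\bw=(2,1^{q-4})$. For $q=0,1,2,3$ we have $\ba\cdot\bw\le0,\,0.6,\,1,\,1.5$. For each $q$ in Lemma \ref{near} we have $\ba\cdot\bw<qc$. This is the hypothesis, except for $\bw=(2,1^1)$ and $\bw=(2,1^3)$, where it follows from $\ba\cdot\bw<1.6$ and $\ba\cdot\bw<2.5$. For large $q$ we use $D\ge(2\sqrt q/j-1)^2$. The resulting lower bounds on $D$ are as follows.
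\[
\begin{array}{c|l|l|l}
j&q&\text{lower bounds on }D&\text{larger }q\\ \hline
3&0,2,4&1,\ .55,\ .43&.4\ (q\ge6)\\
4&0,2,4,6,8&1,\ .5,\ .24,\ .22,\ .2&.33\ (q\ge10)\\
5&1,3,5,7,9&.68,\ .28,\ .072,\ .07,\ .12&.1\ (q\ge11)\\
6&1,3,\dots,13&.71,\ .33,\ .11,\ .069,\ .074,\ .09,\ .1&.08\ (q\ge15)
\end{array}
\]
So $D\ge0.4,\,0.2,\,0.07,\,0.069$ for $j=3,4,5,6$. Substituting into \eqref{peak} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
Consider the odd polynomial $f_1$ and the even polynomial $f_2$ given by
\[
f_1(u)=(1+\sqrt2)u-(4-\sqrt2)u^3+(4-2\sqrt2)u^5,\qquad f_2(u)=(1-u^2)(1-2u^2)^2.
\]
The factorizations
\begin{align*}
1-f_1(u)&=(1-u)(1-\sqrt2u)^2\big(1+\sqrt2u+(2-\sqrt2)u^2\big),\\
f_2(u)&=(1-u)(1-\sqrt2u)^2(1+u)(1+\sqrt2u)^2
\end{align*}
show that $0\le1-f_1\le f_2$ on $[0,1]$. Hence $f=f_1-f_2$ is at most $1$ on $(0,1]$ and at most $-1$ on $[-1,0]$. Expanding $f(\cos t)$ in cosines and putting $t=\pi X/2$, we obtain
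\begin{multline*}
2\,\PP\big(\cos\tfrac{\pi X}2>0\big)-1\ \ge\ \EE f\big(\cos\tfrac{\pi X}2\big)\\
=-\frac14+\frac{1+\sqrt2}2\phi_1+\frac38\phi_2-\frac{3\sqrt2-2}8\phi_3-\frac14\phi_4+\frac{2-\sqrt2}8\phi_5+\frac18\phi_6.
\end{multline*}
To prove $\PP(|X|<1)\ge0.503$, we may assume by Lemma \ref{near} that the hypothesis of Lemma \ref{high} holds. By Lemmas \ref{low} and \ref{high}, the last expression is then at least
\[
0.05177-0.00525-0.00337-0.005-0.0085-0.00588>0.0237.
\]
If $\cos(\pi X/2)>0$, then $|X|<1$ or $|X|>3$. So $\PP(|X|<1)\ge0.5118-\beta(3)>0.503$.

Finally, \eqref{PQ} gives $P-Q\ge0.006\ge0.006(P+Q)$, and so $Q\le\frac{0.994}{1.006}P\le0.99P$.
\end{proof}

\section{Second main case - $a_1+a_2\ge1$}

This range contains the infinite exceptional family.

\begin{Prop}\label{second}
If $a_1+a_2\ge1$ and $\ba$ is not exceptional, then $Q\le0.99P$.
\end{Prop}

Both $P$ and $Q$ can now be arbitrarily small, so we compare each of them with a tail of the sum of the small terms. In the notation of \eqref{scale}, call $b_i$ \emph{big} if $b_i\ge1$ and \emph{small} otherwise. Let $b_1,\dots,b_k$ be the big terms, so $k\ge1$. Write $V=B+W$, where $B=\sum_{i\le k}\epsilon_ib_i$. Let $v$ be the variance of $W$, and set
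\[
z=r-\sum_{i\le k}b_i=v+\sum_{i\le k}b_i(b_i-1)\ge v.
\]

Suppose first that $v=0$. Then $|V|\le r-z$, so $Q=0$ unless all $b_i$ equal $1$. In that case $r=k\ge3$ and $\ba=(\frac{k-1}{k+1},\frac2{k+1},\dots,\frac2{k+1})$. For odd $k$ this vector is exceptional, and for even $k$ we have $P=\binom k{k/2}2^{-k}\ge3Q$.

So assume $v>0$ for the rest of the section. Let $p$ and $M$ be as in Lemma \ref{window}, and put
\[
G_j=\PP(W\ge z+2j),\qquad J=G_0+\frac2vG_1,\qquad\gamma=\frac{3v+2}{4v+4},\qquad S_k=\sum_{i\le k}\epsilon_i.
\]
Using $z\ge v$ and $|B|\le|S_k|+\sum_{i\le k}(b_i-1)$, we have
\begin{equation}\label{basic}
P=\EE\,p(|B|),\qquad M(z)\ge J,\qquad z-|B|+1\ge v+1-|S_k|.
\end{equation}

\begin{lem}\label{upper}
$\displaystyle Q\le2^{1-k}\sum_j\binom kjG_j\le\gamma^{k-1}\max\Big(1,\frac{3v+2}{2v+4}\Big)J$.
\end{lem}

\begin{proof}
If $j$ big terms carry a minus sign, then $B\le r-z-2j$. As $Q=2\,\PP(V\ge r)$, the first inequality follows. By Lemma \ref{window}(a),
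\[
G_j-G_{j+1}\ge p(z+2j+1)\ge M(z+2j+2)\ge(1+\tfrac2v)G_{j+1}.
\]
So $G_{j+1}\le\rho G_j$, where $\rho=\frac v{2v+2}$. Since $\gamma=\frac{1+\rho}2$,
\[
2^{1-k}\sum_j\binom kjG_j=2^{1-k}\sum_j\binom{k-1}j(G_j+G_{j+1})\le\gamma^{k-1}(G_0+G_1).
\]
If $v\le2$, then $G_0+G_1\le J$. If $v>2$, then $G_1\le\rho G_0$ gives $G_0+G_1\le\frac{1+\rho}{1+2\rho/v}J=\frac{3v+2}{2v+4}J$.
\end{proof}

\begin{lem}\label{lower}
Let $0\le x<z+1$. Then $p(x)\ge\frac2{4-y}J$ whenever $0\le y\le\min(2,v,z-x+1)$. If $x+1\le z$, then $p(x)\ge J$.
\end{lem}

\begin{proof}
The second statement follows from $p(x)\ge M(x+1)\ge M(z)$. For the first, let $A=\PP(z\le W<x+1)$. As $z>x-1$, we have $A\le p(x)$. In the first bound of Lemma \ref{window}(a), the event $z\le W<x+1$ contributes at least $\frac y2A$. The event $W\ge\max(z,x+1)$ contributes at least $J-A$, because $z+2>x+1$. Hence $p(x)\ge J-(1-\frac y2)p(x)$.
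\end{proof}

We now argue according to the number of big terms.

\begin{lem}\label{k1}
If $k=1$, then $Q\le0.99P$.
\end{lem}

\begin{proof}
Write $b=b_1$, and let $c=b_2<1$. Here $P=p(b)$. Also $z-b-1=v-2+(b-1)^2$, and this is non-negative by \eqref{scale}.

Suppose $v\ge2.1$, and let $s=\frac{v-2}v\ge\frac1{21}$. Lemma \ref{window}(b) with $\theta=2/v$ gives $P\ge(1+s)J$. Lemma \ref{upper} gives $Q\le(1+\frac s2)J$. So $Q\le\frac{43}{44}P$.

Suppose $v<2.1$ and $c<\frac34$. Lemma \ref{window}(a), applied to $\frac43W$ with $x=\frac{4b+1}3$, gives
\[
\PP(b-\tfrac12<W<b+1)\ge\tfrac34M(b+1).
\]
On this event $W\min(2,2W,W-b+1)\ge\frac14$. Applying Lemma \ref{window}(a) to $W$ itself, we get $P\ge(1+\frac3{32v})M(b+1)\ge1.04J$. This suffices, since $Q\le\frac{83}{82}J$ by Lemma \ref{upper}.

Suppose finally that $v<2.1$ and $c\ge\frac34$. Let $W'=W-\epsilon_2c$, which has variance $v'<1.5375$. If $v'=0$, then $|V|\le b+c<r$ and $Q=0$. Otherwise define $p'$ from $W'$ as in Lemma \ref{window}, and let $z_1\le\dots\le z_4$ be the numbers $r\pm b\pm c$. Then
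\[
2P=p'(b-c)+p'(b+c),\qquad 2Q=\sum_{i=1}^4\PP(W'\ge z_i).
\]
Applying Lemma \ref{window}(a) to $p'(b-c)$ and to two thirds of $p'(b+c)$ gives $2P\ge\EE F(W')$, where
\[
F(u)=\frac u{v'}\one_{u\ge b-c+1}+\frac{2u}{3v'}\one_{u\ge b+c+1}+\frac13\one_{|u-b-c|<1}\ \ge0.
\]
From $r\ge2b+1$ we get $z_1\ge b-c+1>b+c-1$, $z_2\ge b+c+1$, and $z_i\ge i$ for all $i$. Moreover $v'=r-b^2-c^2\le z_1+c(1-c)\le\frac65z_1$. So for $u\ge z_1$ we have $F(u)\ge\frac56+\frac13$, and for $u\ge z_i$ with $i\ge2$ we have $F(u)\ge\frac{5i}{3v'}\ge1.08\,i$. Therefore $F(u)\ge1.08\sum_i\one_{u\ge z_i}$ for all $u$, and $P\ge1.08Q$.
\end{proof}

\begin{lem}\label{k2}
If $k=2$, then $Q\le0.99P$.
\end{lem}

\begin{proof}
Let $d=b_1-b_2$, so that $2P=p(d)+p(b_1+b_2)$. By \eqref{scale} we have $z\ge d+1$, and hence $p(d)\ge J$. Put
\[
\Delta=z-(b_1+b_2)+1=v-1+(b_1-1)^2+(b_2-1)^2.
\]

Suppose $\Delta\le0$. Then $U=W+\epsilon_1d$ has variance at most $v+(b_1-1)^2\le1$. By Lemma \ref{known}(c), $p(d)=\PP(|U|<1)\ge\frac38$. (If $U$ has only one non-zero term, that term is small and $p(d)=1$.) Since $W\ge z$ implies $U\ge1$, we have $G_0\le\frac5{16}$. Also $G_2\le G_1\le\PP(W\ge3)\le0.0043$. Lemma \ref{upper} now gives $2Q\le0.33$, whereas $2P\ge0.375$.

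Suppose $\Delta>0$. We bound $Q$ by Lemma \ref{upper} and $p(b_1+b_2)$ by Lemma \ref{lower}.
\begin{itemize}
\item If $v\le2$, take $y=0$. Then $P\ge\frac34J$ and $Q\le\frac23J$.
\item If $2<v\le3$, take $y=1$. Then $P\ge\frac56J$ and $Q\le\frac{121}{160}J$.
\item If $v>3$, take $y=2$. As $z-d-1\ge v-1$, Lemma \ref{window}(b) with $\theta=1/v$ gives $p(d)\ge\frac43J$. Then $P\ge\frac76J$ and $Q\le\frac98J$.
\end{itemize}
In each case $Q\le\frac{27}{28}P$.
\end{proof}

\begin{lem}\label{k3}
If $k\ge3$, then $Q\le0.99P$.
\end{lem}

\begin{proof}
If $J=0$, then $Q=0$, so assume $J>0$. By \eqref{basic} and Lemma \ref{lower},
\[
\frac PJ\ge\begin{cases}
\frac2{4-v}\,\PP(|S_k|\le1)&\text{if }v\le2,\\[3pt]
\PP(|S_k|\le1)+\frac23\PP(|S_k|=2)+\frac12\PP(|S_k|=3)&\text{if }v>2.
\end{cases}
\]
We have $\PP(S_{k+2}=s)\ge\frac{k+1}{k+2}\PP(S_k=s)$ for all $s$. So replacing $k$ by $k+2$ multiplies this lower bound by at least $\frac45$, while it multiplies the bound on $Q/J$ in Lemma \ref{upper} by $\gamma^2\le\frac9{16}$. It is thus enough to compare the two bounds for $k=3$ and $k=4$.

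Let $v>2$. For $k=3$ they give $P\ge\frac78J$ and $Q\le\frac{27}{32}J$. For $k=4$ they give $P\ge\frac{17}{24}J$ and $Q\le\frac{81}{128}J$. In both cases $Q\le\frac{27}{28}P$.

Let $v\le2$. The inequality $(v-1)^2\ge0$ rearranges to $\gamma\le\frac{9+v}{16}$. By the AM--GM inequality,
\begin{align*}
k=3:\qquad&\frac QP\le\frac23(4-v)\gamma^2\le\frac{(8-2v)(9+v)^2}{768}\le\frac{(26/3)^3}{768}<0.85,\\
k=4:\qquad&\frac QP\le\frac43(4-v)\gamma^3\le\frac{(12-3v)(9+v)^3}{9216}\le\frac{(39/4)^4}{9216}<0.99.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
The case $v=0$ was settled at the start of the section, and Lemmas \ref{k1}, \ref{k2} and \ref{k3} cover $v>0$.
\end{proof}

Theorem \ref{main} is now proved. Its list of exceptions is exact, but we have not tried to optimize the constant $\frac1{200}$. Seven equal coefficients give $P=\frac{20}{64}$ and $Q=\frac{14}{64}$, so this constant cannot exceed $\frac3{20}$. We do not know whether $\frac3{20}$ is the true value.

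\end{document}
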